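\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tx}{\underline{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\title{Electromagnetic wave scattering from arbitrary inhomogeneous layers: a necessary and sufficient condition for solvability}
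\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell's equations for a penetrable layer above a perfectly conducting plane. The permittivity and the permeability are bounded measurable matrices, and neither periodicity nor smoothness nor absorption is assumed. We prove that the variational problem is solvable for every square integrable source if, and only if, no H-limit of horizontal translates of the layer carries a guided wave. The solution is then unique and stable. As a consequence, a non-periodic isotropic layer with Lipschitz continuous real parts gives a well-posed problem at every wave number, provided that its merely measurable absorption is bounded from below on average over squares of a fixed size. For a purely conducting layer this condition is also necessary. For locally perturbed periodic layers the criterion reduces to the absence of guided Bloch waves and of bound states.
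\end{abstract}

\section{Introduction}
A penetrable layer above a conducting plane is a basic model for coated and nano-structured surfaces. For a periodic layer and quasi-periodic data the scattering problem lives on one cell, where Fredholm theory applies (see, e.g., \cite{Dob94,BD00}). Without periodicity compactness is lost, and the existence theory has relied on special structure, such as non-trapping conditions (see \cite{CM05} for the acoustic and \cite{HL11} for the electromagnetic problem) or absorption everywhere (see \cite{LWZ11}). The closest work to ours is that of Konschin \cite{Kon19}. Using the Bloch-Floquet transform, he showed unique solvability under three hypotheses: the parameters are bi-periodic up to a local perturbation of the permittivity, they are scalar and Lipschitz continuous, and the periodic permittivity is absorbing on an open ball. For periodic layers which support guided waves, additional conditions have been derived from the limiting absorption principle (see \cite{KL18,HKZ26}).

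In this article we remove all three hypotheses of \cite{Kon19} and determine exactly when its variational problem is solvable. For any bounded measurable anisotropic layer, the only obstruction is a guided wave in the layer itself or in a limit of its translates (Theorem~\ref{thm_main}). In particular, existence for all sources implies uniqueness. We deduce a condition that is easy to check (Theorem~\ref{thm_thick}): if the real parts of scalar parameters are Lipschitz continuous and the total absorption over every square of some fixed size is bounded from below, then the problem is well-posed at every wave number. This contains the existence theorem of \cite{Kon19}, requires no periodicity and no regularity of the absorption, and is sharp. For locally perturbed periodic layers we obtain a necessary and sufficient condition in terms of Bloch waves (Theorem~\ref{thm_per}).

The idea of testing solvability on limits of translates is classical. It appears in the theory of limit operators (see \cite{CL11}), in spectral theory together with Shnol's argument (see \cite{LS06}), and in two-dimensional rough surface scattering (see \cite{CZ99}). In three dimensions the kernel of the Dirichlet-to-Neumann operator decays only like $|\tx|^{-2}$ along the plane, so it is not integrable and does not act on bounded functions. We deal with this in two steps. If the a priori estimate fails, then an averaging argument produces a guided wave of at most logarithmic growth in the mean. Conversely, if the problem is solvable, then we improve the growth of any guided wave until the weighted commutator estimate of Chandler-Wilde and Elschner \cite{CE10} applies and forces it to vanish. Rough parameters are handled by the H-convergence of Murat and Tartar. Our condition on the absorption is related to the conditions used for the damped wave equation in \cite{BJ16}.

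Section~\ref{Sec2} describes the scattering problem and section~\ref{Sec3} its variational form. Section~\ref{Sec4} contains the solvability criterion and its proof. We apply it to partially absorbing layers in section~\ref{Sec5} and to locally perturbed periodic layers in section~\ref{Sec6}.

\section{Scattering problem}\label{Sec2}
We write $x=(\tx,x_3)$, $u_T=(u_1,u_2)$ and
\[
\R^3_+:=\R^2\times(0,\infty),\qquad \Omega^t:=\R^2\times(0,t),\qquad \Gamma^t:=\R^2\times\{t\}.
\]
The dot product is bilinear, and $\|\cdot\|_O$ is the norm of $L^2(O)$. A hat denotes the unitary Fourier transform in $\tx$, and $g(D)$ is the Fourier multiplier in $\tx$ with symbol $g$. Unless a domain is indicated, the index $\loc$ refers to all bounded subsets of $\R^3_+$, including those which touch $\Gamma^0$. We fix a wave number $k>0$, heights $0<h<h_1<R$ and a constant $c_0\in(0,1]$.

\begin{assumption}\label{ass}
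The functions $\eps,\mu\colon\R^3_+\to\C^{3\times3}$ are measurable and equal to the identity for $x_3>h$. For almost all $x$, for $A\in\{\eps(x),\mu(x)\}$ and for all $z\in\C^3$,
\[
\Re(Az\cdot\overline z)\ge c_0|z|^2,\qquad \Re(A^{-1}z\cdot\overline z)\ge c_0|z|^2,\qquad \Im(Az\cdot\overline z)\ge0 .
\]
\end{assumption}

For small $c_0$ this covers all bounded passive parameters with uniformly positive real part. We call $M:=\diag(\eps,\mu)$ a \emph{medium} and set $\Im M:=(M-M^*)/(2\ii)\ge0$. The transpose $M^\top$ is a medium as well. A \emph{source} is a square integrable field which vanishes for $x_3>h_1$. Given a source $f$, we seek $E$ with
\[
\curl(\mu^{-1}\curl E)-k^2\eps E=f\quad\text{in }\R^3_+,\qquad E_T=0\quad\text{on }\Gamma^0 .
\]
With $H:=(\ii k\mu)^{-1}\curl E$, $U:=(E,H)$ and $\A U:=(\ii\curl H,-\ii\curl E)$, this becomes
\begin{equation}\label{eq_sys}
(\A-kM)U=F,\qquad E_T|_{\Gamma^0}=0,
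\end{equation}
where $F=(f/k,0)$. We also use \eqref{eq_sys} for general $F$. By a solution we always mean a field with $U,\A U\in L^2_\loc$ which satisfies the boundary condition.

Above the layer and the source, $E$ and $H$ are divergence free and their components solve the Helmholtz equation. Let $\beta(\xi):=\sqrt{k^2-|\xi|^2}$ with $\Re\beta,\Im\beta\ge0$. A solution is \emph{outgoing} if $U\in L^2(\Omega^t)$ for all $t$ and
\begin{equation}\label{eq_out}
\hat U(\xi,t)=e^{\ii\beta(\xi)(t-s)}\,\hat U(\xi,s)\qquad\text{for }h_1<s\le t .
\end{equation}
The multiplier has modulus at most one. Interior estimates in $h_1<x_3<R$ therefore give
\begin{equation}\label{eq_trace}
\|U(\cdot,t)\|_{H^l(\R^2)}\le C_l\|U\|_{\Omega^R}\qquad\text{for all }t\ge R,\ l\ge0 .
\end{equation}

\section{Reduction to a variational problem}\label{Sec3}
We use the formulation of \cite{HL11,Kon19}. Let $X$ be the Hilbert space of all $u\in H(\curl;\Omega^R)$ with $u_T|_{\Gamma^0}=0$ and finite norm
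\[
\|u\|_X^2:=\|u\|^2_{H(\curl;\Omega^R)}+\int_{\R^2}(1+|\xi|^2)^{1/2}|\hat u_T(\xi,R)|^2+\frac{|\xi\cdot\hat u_T(\xi,R)|^2}{|\beta(\xi)|}\dd\xi .
\]
The Calderon operator has the symbol $\Lambda(\xi):=-\ii\beta I_2-\ii\beta^{-1}\xi\xi^\top$, and the form
\[
a(u,v):=\int_{\Omega^R}\mu^{-1}\curl u\cdot\curl\overline v-k^2\eps u\cdot\overline v\dd x+\int_{\R^2}\Lambda\hat u_T(\xi,R)\cdot\overline{\hat v_T(\xi,R)}\dd\xi
\]
is bounded on $X$.

\begin{problem}\label{prob}
For a source $f$, find $E\in X$ such that $a(E,v)=\int_{\Omega^R}f\cdot\overline v\dd x$ for all $v\in X$.
\end{problem}

The next lemma is essentially contained in \cite{HL11}. We include a proof which does not use any regularity of the parameters.

\begin{lemma}\label{lem_equiv}
A field $E$ solves Problem~\ref{prob} if, and only if, $(E,H)$ is the restriction to $\Omega^R$ of an outgoing solution $U$ of \eqref{eq_sys} with $F=(f/k,0)$. In this case $\|E\|_X$ and $\|U\|_{\Omega^R}$ are comparable. If $f=0$, then $\hat U(\xi,t)=0$ for $|\xi|<k$ and $t>h_1$.
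\end{lemma}
\begin{proof}
We have $(e_3\times\curl E)_T=\nabla_TE_3-\partial_3E_T$. For a divergence free plane wave with wave vector $(\xi,\pm\beta)$, $\beta\neq0$, this equals $\pm\Lambda E_T$.

If $U$ is outgoing, then $\xi\cdot\hat E_T=-\beta\hat E_3$ on $\Gamma^R$. By \eqref{eq_trace} we get $E\in X$ and $\|E\|_X\le C\|U\|_{\Omega^R}$, and Green's formula gives the variational identity. The bound $\|U\|_{\Omega^R}\le C\|E\|_X$ is clear.

Conversely, let $E$ solve Problem~\ref{prob}. Then \eqref{eq_sys} holds in $\Omega^R$. For almost all $\xi$ and $h_1<x_3<R$ we have $\hat E=pe^{\ii\beta x_3}+qe^{-\ii\beta x_3}$ with $p\cdot(\xi,\beta)=q\cdot(\xi,-\beta)=0$. Test functions supported near $\Gamma^R$, with Fourier support away from $|\xi|=k$, show that $(e_3\times\curl E)_T$ has the Fourier transform $\Lambda\hat E_T$ on $\Gamma^R$. Hence $\Lambda q_T=0$. The eigenvalues of $\Lambda$ are $-\ii\beta$ and $-\ii k^2/\beta$, so $q=0$. Thus \eqref{eq_out} holds below $\Gamma^R$ and defines the extension.

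All three terms of $a(E,E)$ have non-positive imaginary part. For $f=0$ this gives $\hat E_T(\xi,R)=0$ for $|\xi|<k$, and the last claim follows.
\end{proof}

\section{Existence theory for a general layer}\label{Sec4}

\subsection{Limit media and guided waves}
We recall the facts about H-convergence that we need (see \cite{MT97,Tar09}; the proofs apply to complex matrices as they do to real ones). We say that $M_n$ H-converges to $M$ if both $\eps_n$ and $\mu_n$ H-converge on bounded sets.
\begin{itemize}
\item[(H1)] Every sequence of media has an H-convergent subsequence, and the limit is a medium. H-convergence commutes with transposition and is implied by convergence in $L^1_\loc$.
\item[(H2)] Let $E_n\wto E$ and $D_n\wto D$ in $L^2_\loc(O)$ for an open set $O$, and let $\curl E_n$ and $\divv D_n$ be relatively compact in $H^{-1}_\loc(O)$. Then $D_n\cdot\overline E_n\to D\cdot\overline E$ in the sense of distributions (div-curl lemma). If $D_n=\eps_nE_n$ and $\eps_n$ H-converges to $\eps$, then $D=\eps E$.
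\end{itemize}

\begin{lemma}\label{lem_comp}
Let $U_n$ solve $(\A-kM_n)U_n=F_n$ for media $M_n$, and let $U_n\wto U$ and $F_n\to F$ in $L^2_\loc$. If $M_n$ H-converges to $M$, then $U$ solves \eqref{eq_sys}. If $U=0$, then $U_n\to0$ strongly in $L^2_\loc$.
\end{lemma}
\begin{proof}
The curls of $E_n$ and $H_n$ are locally bounded in $L^2$, so the boundary condition passes to the limit. Taking the divergence of the equations shows that $\divv(\eps_nE_n)$ and $\divv(\mu_nH_n)$ converge in $H^{-1}_\loc$. The first claim follows from (H2).

For the second claim, let $P:=\diag(1,1,-1)$. We extend $E_n$, $H_n$, $\eps_n$ and $\mu_n$ to $x_3<0$ by $-PE_n(Px)$, $PH_n(Px)$, $P\eps_n(Px)P$ and $P\mu_n(Px)P$, and we extend $F_n$ like $U_n$. By the boundary condition, the equations then hold in $\R^3$. The div-curl lemma gives $M_nU_n\cdot\overline U_n\to0$ in the sense of distributions on $\R^3$, and the real part of this product is at least $c_0|U_n|^2$.
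\end{proof}

The \emph{hull} $\HH(M)$ is the set of all H-limits of sequences $M(\tx+y_n,x_3)$ with $y_n\in\R^2$. It contains $M$. We write $\HH_\infty(M)$ for the set of limits obtained with $|y_n|\to\infty$. For Lipschitz continuous media these are simply the locally uniform limits of translates.

A \emph{guided wave} of $M$ is a solution $U\ne0$ of \eqref{eq_sys} with $F=0$ and with the following two properties.
\begin{itemize}
\item[(G1)] For every $\eta>0$ there is a constant $C_\eta$ such that
\[
\int_{|\tx|<r,\ 0<x_3<t}|U|^2\dd x\le C_\eta\, r^{2+\eta}\,t^{1+\eta}\qquad\text{for all }r,t\ge1 .
\]
\item[(G2)] For $x_3>h$ the tempered distribution $\hat U(\cdot,x_3)$ is supported in $\{|\xi|\ge k\}$.
\end{itemize}
Condition (G1) holds for all bounded fields. Condition (G2) says that only evanescent and grazing waves are present above the layer. It suffices to check (G2) for large $x_3$, since for $\varphi\in C_0^\infty(\{|\xi|<k\})$ the field $\varphi(D)U$ solves the Helmholtz equation in $x_3>h$ and is real analytic there. The following theorem is our main result.

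\begin{theorem}\label{thm_main}
For every $k>0$ and every medium $M$ satisfying Assumption~\ref{ass}, the following statements are equivalent.
\begin{itemize}
\item[(i)] Problem~\ref{prob} has a solution for every source $f$.
\item[(ii)] Problem~\ref{prob} has a unique solution for every source $f$, and $\|E\|_X\le C\|f\|_{\Omega^R}$.
\item[(iii)] No medium in $\HH(M)$ has a guided wave.
\item[(iv)] For $f=0$ Problem~\ref{prob} has only the trivial solution, and no medium in $\HH_\infty(M)$ has a guided wave.
\end{itemize}
\end{theorem}

\subsection{Construction of a guided wave}
The operator $\A$ is self-adjoint in $L^2(\R^3_+)^6$ on the domain $H_0(\curl)\times H(\curl)$, and $M$ is bounded with $\Im M\ge0$. Hence $\A-kM-\ii\kappa$ is invertible for $\kappa\in(0,1]$. Let $F$ be a source and $U:=(\A-kM-\ii\kappa)^{-1}F$. Testing with $U$ and taking the imaginary part, we find
\begin{equation}\label{eq_energy}
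\kappa\|U\|^2_{\R^3_+}+k\int_{\R^3_+}(\Im M)U\cdot\overline U\dd x\le\|F\|_{\Omega^R}\|U\|_{\Omega^R}.
\end{equation}
Moreover, \eqref{eq_out} holds with $\beta_\kappa:=\sqrt{(k+\ii\kappa)^2-|\xi|^2}$ in place of $\beta$, where $\Re\beta_\kappa,\Im\beta_\kappa>0$. Since $\Re\beta_\kappa\Im\beta_\kappa=k\kappa$, we have $\kappa\int_t^\infty|\hat U(\xi,s)|^2\dd s=(2k)^{-1}\Re\beta_\kappa\,|\hat U(\xi,t)|^2$. Thus, for $t\ge R$,
\begin{equation}\label{eq_flux}
\|U\|_{\Gamma^t}^2\le\frac{\|U\|^2_{\Omega^R}}{R-h_1},\qquad
\int_{\R^2}\Re\beta_\kappa\,|\hat U(\xi,t)|^2\dd\xi\le2k\|F\|_{\Omega^R}\|U\|_{\Omega^R}.
\end{equation}
The estimate which we are aiming at is
\begin{equation}\label{eq_star}
\|(\A-kM-\ii\kappa)^{-1}F\|_{\Omega^R}\le C\|F\|_{\Omega^R}\qquad\text{for all sources $F$ and all }\kappa\in(0,1].
\end{equation}

\begin{lemma}\label{lem_limit}
Let $\kappa_n\to0$, let the sources $F_n$ converge to $F$ in $L^2$, and let the fields $U_n:=(\A-kM-\ii\kappa_n)^{-1}F_n$ be bounded in $L^2(\Omega^R)$. Then a subsequence converges weakly in every $L^2(\Omega^t)$ to an outgoing solution of \eqref{eq_sys}. In particular, if \eqref{eq_star} holds, then Problem~\ref{prob} has a solution with $\|E\|_X\le C'\|f\|_{\Omega^R}$ for every source $f$.
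\end{lemma}
\begin{proof}
By \eqref{eq_flux} the sequence is bounded in every $L^2(\Omega^t)$, and any weak limit solves \eqref{eq_sys}. The multipliers $e^{\ii\beta_{\kappa_n}(t-s)}$ converge boundedly and pointwise to $e^{\ii\beta(t-s)}$, so the limit satisfies \eqref{eq_out}. The last claim follows from Lemma~\ref{lem_equiv}.
\end{proof}

If \eqref{eq_star} fails, then the fields may spread out along the layer. We recover a non-trivial limit by observing them from a point that is typical for their own energy distribution.

\begin{proposition}\label{prop_wave}
Let $M_n$ be media, $\kappa_n\in(0,1]$, and let $F_n\to0$ in $L^2$ be sources such that $U_n:=(\A-kM_n-\ii\kappa_n)^{-1}F_n$ satisfies $\|U_n\|_{\Omega^R}=1$. Then $\kappa_n\to0$. Along a subsequence there are $j_n\in\Z^2$ and $\lambda_n>0$ such that $\tilde M_n:=M_n(\tx+j_n,x_3)$ H-converges to a medium $\tilde M$, the fields $V_n:=\lambda_nU_n(\tx+j_n,x_3)$ converge weakly in $L^2_\loc$ to a guided wave of $\tilde M$, and
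\begin{equation}\label{eq_lossfree}
(\A-k\tilde M_n)V_n\to0\ \text{ in }L^2_\loc,\qquad (\Im\tilde M_n)V_n\cdot\overline V_n\to0\ \text{ in }L^1_\loc .
\end{equation}
If $U_n\wto0$ in $L^2_\loc$, then we can achieve $|j_n|\to\infty$.
\end{proposition}
\begin{proof}
By \eqref{eq_energy} we have $\kappa_n\le\|F_n\|_{\Omega^R}\to0$. Choose $\varphi_l\in C_0^\infty(\{|\xi|<k\})$ with $0\le\varphi_l\le1$ such that every compact subset of the open disc lies in some set $\{\varphi_l=1\}$. Define the integrable weights
\[
\omega_1(\tx):=(1+|\tx|)^{-2}\log^{-2}(2+|\tx|),\qquad\omega_2(x_3):=(1+x_3)^{-1}\log^{-2}(2+x_3)
\]
and the density
\[
g_n:=|F_n|^2+(\Im M_n)U_n\cdot\overline U_n+\mathbf 1_{\{x_3>R\}}\sum_{l\ge1}2^{-l}|\varphi_l(D)U_n|^2 .
\]
For fixed $l$ and large $n$, the function $\Re\beta_{\kappa_n}$ has a positive lower bound on the support of $\varphi_l$. So \eqref{eq_energy}, \eqref{eq_flux} and dominated convergence in $l$ give $\int\omega_2g_n\dd x\le e_n$ for some positive numbers $e_n\to0$. For $j\in\Z^2$ we set
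\[
a_n(j):=\int_{(j+(0,1)^2)\times(0,R)}|U_n|^2\dd x,\qquad
b_n(j):=\int_{\R^3_+}\omega_1(\tx-j)\,\omega_2(x_3)\Bigl(|U_n|^2+\frac{g_n}{e_n}\Bigr)\dd x .
\]
Then $\sum_ja_n(j)=1$, and $\sum_jb_n(j)\le C_1$ by \eqref{eq_flux}. Consequently, every set $J_n\subseteq\Z^2$ with $\sum_{j\in J_n}a_n(j)\ge1/2$ contains a point $j_n$ with
\[
a_n(j_n)>0,\qquad b_n(j_n)\le2C_1a_n(j_n).
\]
In general we take $J_n=\Z^2$. If $U_n\wto0$, then $a_n(j)\to0$ for each $j$ by Lemma~\ref{lem_comp}, and we can take $J_n=\{|j|>r_n\}$ with $r_n\to\infty$.

Let $\lambda_n:=a_n(j_n)^{-1/2}$. The fields $V_n$ have norm one on $(0,1)^2\times(0,R)$ and are bounded in $L^2(\omega_1\omega_2\dd x)$. The rescaled translates of $g_n$ tend to zero in $L^1(\omega_1\omega_2\dd x)$, which proves \eqref{eq_lossfree}. We pass to a subsequence such that $\tilde M_n$ H-converges and $V_n\wto U$ in $L^2(\omega_1\omega_2\dd x)$. By Lemma~\ref{lem_comp}, $U$ is a non-zero solution of the homogeneous problem for $\tilde M$. Being in $L^2(\omega_1\omega_2\dd x)$, it satisfies (G1). Finally, $\varphi_l(D)$ maps test functions to functions which are rapidly decreasing in $\tx$. Hence $\varphi_l(D)U=\lim\varphi_l(D)V_n=0$ for $x_3>R$, and (G2) follows.
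\end{proof}

\subsection{Absence of guided waves}
In this subsection we suppose that the medium $M$ has the following property.
\begin{equation}\label{eq_S}
\begin{gathered}
\text{For every source $f$ there is an outgoing solution $Z$ of}\\
(\A-kM)Z=(f/k,0)\quad\text{with}\quad\|Z\|_{\Omega^R}\le C_0\|f\|_{\Omega^R}.
\end{gathered}
\end{equation}
By duality we obtain an estimate for fields in the transposed medium which are only approximately outgoing. It does not involve the singular factor $1/\beta$.

\begin{lemma}\label{lem_dual}
Assume \eqref{eq_S}. Let $V=(E,H)\in L^2(\Omega^R)$ solve $(\A-kM^\top)V=G\in L^2(\Omega^R)$, and let all derivatives of $V$ be square integrable in a slab around $\Gamma^R$. Then
\[
\|E\|_{\Omega^{h_1}}\le C\bigl(\|G\|_{\Omega^R}+\|G\|_{\Gamma^R}+\|\partial_3V-\ii\beta(D)V\|_{\Gamma^R}\bigr).
\]
\end{lemma}
\begin{proof}
Let $Z=(E',H')$ be given by \eqref{eq_S} for $f=\mathbf 1_{\Omega^{h_1}}\overline E$. With $J:=\diag(I_3,-I_3)$ we have
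\begin{equation}\label{eq_green}
(\A-kM^\top)V\cdot JZ-V\cdot J(\A-kM)Z=\ii\divv(H\times E'+E\times H').
\end{equation}
Set $B(V,Z):=\ii e_3\cdot(H\times E'+E\times H')$. Integration over $\Omega^R$ yields
\[
\int_{\Omega^R}G\cdot JZ\dd x-\frac1k\|E\|^2_{\Omega^{h_1}}=\int_{\R^2}B\bigl(\hat V(\xi,R),\hat Z(-\xi,R)\bigr)\dd\xi .
\]
Let $A(\zeta)(p_1,p_2):=(-\zeta\times p_2,\zeta\times p_1)$ be the symbol of $\A$, and take $\zeta=(\xi,\beta)$. Then $A(\zeta)^3=(\zeta\cdot\zeta)A(\zeta)=k^2A(\zeta)$. On $\Gamma^R$ the vector $r:=(A(\zeta)-k)\hat V$ satisfies $|r|\le|\hat G|+|\partial_3\hat V-\ii\beta\hat V|$, and
\[
p:=\hat V+\frac{(A(\zeta)+2k)\,r}{2k^2}=\frac{A(\zeta)(A(\zeta)+k)\hat V}{2k^2}
\]
satisfies $(A(\zeta)-k)p=0$. So $p$ is the amplitude of a plane wave solution in vacuum with wave vector $(\xi,\beta)$. Likewise, $p':=\hat Z(-\xi,R)$ is such an amplitude for the wave vector $(-\xi,\beta)$. Applying \eqref{eq_green} to these two plane waves gives $\beta B(p,p')=0$. Therefore $|B(\hat V,p')|\le C(1+|\xi|)|r||p'|$ for almost all $\xi$. The claim follows from \eqref{eq_trace}, \eqref{eq_S} and the Cauchy-Schwarz inequality.
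\end{proof}

We also need the following result, which is \cite[Theorem~3.1]{CE10}.

\begin{proposition}\label{prop_CE}
Let $|\rho|<1$, $kL\ge1$ and $w:=(L^2+|\tx|^2)^{\rho/2}$. Then $w\beta(D)w^{-1}-\beta(D)$ extends to a bounded operator on $L^2(\R^2)$ of norm at most $c(\rho)\sqrt{k/L}$.
\end{proposition}

We use it for $w_L:=(1+|\tx|^2/L^2)^{-3/8}$ with $L\ge L_0:=\max(1,1/k)$. For a test function $u$, the function $v(t):=w_Le^{\ii t\beta(D)}u$ solves $v'=\ii\beta(D)v+K_Lv$ with $\|K_L\|\le CL^{-1/2}$. Since $\Im\beta\ge0$, Gronwall's inequality gives
\begin{equation}\label{eq_semi}
\|w_Le^{\ii t\beta(D)}u\|_{\R^2}\le e^{Ct}\|w_Lu\|_{\R^2}\qquad\text{for }t\ge0,\ L\ge L_0 .
\end{equation}
By density, $e^{\ii t\beta(D)}$ and this estimate extend to all $u$ with $w_1u\in L^2(\R^2)$. Bounded functions do not belong to this class, so the next proof begins by improving (G1).

\begin{proposition}\label{prop_liouville}
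If $M$ satisfies \eqref{eq_S}, then $M^\top$ has no guided wave.
\end{proposition}
\begin{proof}
Suppose that $U=(E,H)$ is a guided wave of $M^\top$. By interior estimates, all derivatives of $U$ satisfy (G1) in each half-space $x_3>s$ with $s>h$.

(i) \emph{We show that $w_1E\in L^2(\Omega^{h_1})$.} Choose a Schwartz function $\chi$ on $\R^2$ such that $\hat\chi$ is supported in the unit disc and $|\chi|\ge1$ on the unit disc. For large $L$ set $\chi_L:=\chi(\cdot/L)$, $V:=\chi_LU$ and $T:=\sqrt L$. The field $G:=(\A-kM^\top)V$ is bounded by $C|\nabla\chi_L||U|$, so (G1) gives $\|G\|_{\Omega^R}+\|G\|_{\Gamma^R}\le CL^{\eta/2}$.

Above the layer, $v(t):=\hat V(\xi,R+t)$ solves $v''+\beta^2v=\hat g$ with $g:=2\nabla\chi_L\cdot\nabla U+(\Delta\chi_L)U$. By (G2), $v$ vanishes for $|\xi|<k-1/L$. Let $\vartheta$ be smooth, equal to one on $[0,1/2]$ and equal to zero on $[1,\infty)$, and put $z(t):=e^{\ii\beta t}\vartheta(t/T)$. Integration by parts gives
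\[
v'(0)-\ii\beta v(0)=\int_0^Tv\,(z''+\beta^2z)-\hat g\,z\dd t,\qquad
z''+\beta^2z=e^{\ii\beta t}\Bigl(\frac{2\ii\beta}{T}\vartheta'(t/T)+\frac{\vartheta''(t/T)}{T^2}\Bigr).
\]
If $|\xi|\ge k-1/L$, then either $\beta$ is real with $\beta^2\le2k/L$, or $\beta$ is imaginary and $|\beta e^{\ii\beta t}|\le2/T$ for $t\ge T/2$. In both cases $|z''+\beta^2z|\le C/L$. Hence (G1) yields
\begin{align*}
\|\partial_3V-\ii\beta(D)V\|_{\Gamma^R}&\le C\int_0^TL^{-1}\|V\|_{\Gamma^{R+t}}+\|g\|_{\Gamma^{R+t}}\dd t\\
&\le CL^{-1}T^{1/2}\bigl(L^{2+\eta}T^{1+\eta}\bigr)^{1/2}=CL^{1/2+3\eta/4}.
\end{align*}
Lemma~\ref{lem_dual} with $\eta=1/6$ shows that $\|E\|_{\Omega^{h_1}\cap\{|\tx|<L\}}\le CL^{5/8}$. Since $5/8<3/4$, summation over dyadic $L$ proves the claim.

(ii) \emph{We show that $U$ is outgoing in the weighted sense.} Write $u(t):=U(\cdot,t)$. Let $s>h$ be such that $w_1u(s)\in L^2(\R^2)$, that is, $\hat u(s)\in H^{-3/4}(\R^2)$. By (i) and interior estimates this holds for all $s\in(h,h_1)$.

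Let $\psi\in C_0^\infty(\R^2)$ and $t\ge0$. The function $\phi:=e^{\ii t\beta}\psi$ is bounded uniformly in $t$. Since $\nabla\beta$ is locally in $L^{7/4}$, we have $\|\nabla\phi\|_{L^{7/4}}\le C(1+t)$. It follows that
\[
\|\phi(\cdot+y)-\phi\|_{L^2}^2\le C\|\phi(\cdot+y)-\phi\|_{L^{7/4}}^{7/4}\le C\bigl((1+t)|y|\bigr)^{7/4}.
\]
Inserting this for $|y|\le1$ into the Gagliardo seminorm, we obtain
\begin{equation}\label{eq_sub}
\|e^{\ii t\beta}\psi\|_{H^{3/4}}\le C_\psi(1+t)^{7/8}.
\end{equation}
In the same way $\beta\psi\in H^{3/4}$. So $\langle b,\psi\rangle:=\langle\hat u'(s),\psi\rangle-\ii\langle\hat u(s),\beta\psi\rangle$ defines a distribution $b$.

By (G2), $b$ vanishes in $|\xi|<k$. If $\psi$ is supported in $|\xi|>k$, then the equation $\hat u''=-\beta^2\hat u$ shows that $\langle\hat u'(s+t)-\ii\beta\hat u(s+t),e^{\ii t\beta}\psi\rangle$ does not depend on $t$. It tends to zero as $t\to\infty$, because $e^{\ii t\beta}\psi$ decays exponentially and $U$ grows polynomially. Thus $b$ is supported on the circle $|\xi|=k$, and $(\beta^2)^Nb=0$ for some $N$.

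The functions $\cos(t\beta)$ and $\sin(t\beta)/\beta$ are entire in $\beta^2=k^2-|\xi|^2$. Solving $\hat u''=-\beta^2\hat u$, we get for every test function $\psi$
\[
\langle\hat u(s+t),\psi\rangle=\langle\hat u(s),e^{\ii t\beta}\psi\rangle+\Bigl\langle b,\frac{\sin(t\beta)}{\beta}\psi\Bigr\rangle .
\]
The last term is a polynomial in $t$ with linear coefficient $\langle b,\psi\rangle$. By (G1) and \eqref{eq_sub}, the root mean squares of the other two terms over $0<t<T$ are $o(T)$ as $T\to\infty$. Hence $b=0$, which means
\begin{equation}\label{eq_wout}
u'(s)=\ii\beta(D)u(s),\qquad u(s+t)=e^{\ii t\beta(D)}u(s)\quad\text{for }t\ge0 .
\end{equation}
By \eqref{eq_semi}, the condition $w_1u(s)\in L^2$ propagates upwards. So \eqref{eq_wout} holds for all $s>h$.

(iii) \emph{We show that $U=0$.} Fix $s\in(h,h_1)$. Testing the equation with $\theta^2\overline E$, for cut-off functions $\theta$ which need not vanish on $\Gamma^0$, bounds $H$ on bounded parts of $\Omega^s$ by $E$ on slightly larger sets. Interior estimates bound $u(s)$ in the same way. Summing these estimates with the weight $w_L$, and using \eqref{eq_semi} and \eqref{eq_wout} above $\Gamma^s$, we find
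\[
\|w_LU\|_{\Omega^R}+\|w_LU\|_{\Gamma^R}\le C\|w_LE\|_{\Omega^{h_1}}<\infty
\]
with $C$ independent of $L\ge L_0$. Now we apply Lemma~\ref{lem_dual} to $V:=w_LU$, whose derivatives are square integrable near $\Gamma^R$ by interior estimates. We have $|G|\le CL^{-1}|V|$. By \eqref{eq_wout} and Proposition~\ref{prop_CE},
\[
\|\partial_3V-\ii\beta(D)V\|_{\Gamma^R}=\|(w_L\beta(D)w_L^{-1}-\beta(D))V\|_{\Gamma^R}\le CL^{-1/2}\|V\|_{\Gamma^R}.
\]
Therefore $\|w_LE\|_{\Omega^{h_1}}\le CL^{-1/2}\|w_LE\|_{\Omega^{h_1}}$. For large $L$ this forces $U=0$ in $\Omega^{h_1}$, and then everywhere by \eqref{eq_wout}. This is a contradiction.
\end{proof}

\subsection{Unique existence of the solution}
We can now combine the two propositions on guided waves.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(iii)$\Rightarrow$(iv). By Lemma~\ref{lem_equiv} and \eqref{eq_trace}, a non-trivial solution for $f=0$ extends to a guided wave of $M\in\HH(M)$.

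(iv)$\Rightarrow$(ii). By Lemma~\ref{lem_limit} it suffices to prove \eqref{eq_star}. If it fails, then there are sequences as in Proposition~\ref{prop_wave} with $M_n=M$. By Lemma~\ref{lem_limit}, a subsequence of $U_n$ converges weakly to an outgoing solution with $F=0$, which vanishes by (iv) and Lemma~\ref{lem_equiv}. Proposition~\ref{prop_wave} then gives a guided wave of a medium in $\HH_\infty(M)$, contrary to (iv).

(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). The pairs $(E,f)$ which satisfy Problem~\ref{prob} form a closed subspace of $X\times L^2(\Omega^{h_1})^3$, and its projection to the second factor is onto. By the open mapping theorem and Lemma~\ref{lem_equiv}, $M$ satisfies \eqref{eq_S}. All translates of $M$ satisfy \eqref{eq_S} with the same constant. Let a sequence of translates H-converge to $\tilde M$, and fix $f$. The corresponding solutions are bounded in every $L^2(\Omega^t)$ by \eqref{eq_trace}. A weak limit solves the equation for $\tilde M$ by Lemma~\ref{lem_comp}, and it inherits \eqref{eq_out} and the bound. Hence every medium in $\HH(M)$ satisfies \eqref{eq_S}.

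By Proposition~\ref{prop_liouville} and (H1), statement (iii) holds for $M^\top$. The implications already proved give (i) for $M^\top$. Repeating the argument with $M^\top$ in place of $M$ gives (iii) for $M$.
\end{proof}

\section{Existence theory in case of a partially absorbing layer}\label{Sec5}
In this section the parameters are scalar. We call the absorption \emph{thick} if there are $\ell,c>0$ such that
\begin{equation}\label{eq_thick}
\int_{(y+(0,\ell)^2)\times(0,h)}(\Im\eps+\Im\mu)\dd x\ge c\qquad\text{for all }y\in\R^2 .
\end{equation}
The absorbing set may have empty interior. We use the strong unique continuation property (see \cite{Oka02,NW12}).

\begin{proposition}\label{prop_ucp}
Let $\eps$ and $\mu$ be real, scalar, uniformly positive and Lipschitz continuous in a connected open set $O$, and let $U\in H^1_\loc(O)$ satisfy $(\A-kM)U=0$ in $O$. If $\|U\|_{B_r(x_0)}=O(r^N)$ as $r\to0$ for some $x_0\in O$ and all $N$, then $U=0$ in $O$.
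\end{proposition}

\begin{theorem}\label{thm_thick}
Let $\eps$ and $\mu$ be scalar functions satisfying Assumption~\ref{ass}.
\begin{itemize}
\item[(a)] Suppose that $\Re\eps$ and $\Re\mu$ are Lipschitz continuous in $\Omega^h$ with constant $K$ and that \eqref{eq_thick} holds. Then for every $k>0$ and every source $f$ Problem~\ref{prob} has a unique solution. It satisfies $\|E\|_X\le C\|f\|_{\Omega^R}$, where $C$ depends only on $k$, $h$, $h_1$, $R$, $c_0$, $K$, $\ell$ and $c$.
\item[(b)] Suppose that $\Re\eps=\mu=1$ and that the absorption is not thick. Then for every $k>0$ there is a source for which Problem~\ref{prob} has no solution.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{lem_limit} and Theorem~\ref{thm_main}, it suffices to show that \eqref{eq_star} holds with one constant for all media with the given bounds. Otherwise Proposition~\ref{prop_wave} provides such media $\tilde M_n$ and fields $V_n\wto U=(E,H)\ne0$ which satisfy \eqref{eq_lossfree}. Along a subsequence, $\Re\tilde M_n$ converges locally uniformly to a real medium $M_0$ which is Lipschitz continuous in $\Omega^h$. We may also assume that $\Im\tilde\eps_n$ and $\Im\tilde\mu_n$ converge weakly$^*$ in $L^\infty$ to $\sigma_1,\sigma_2\ge0$. By \eqref{eq_thick}, $\sigma_1+\sigma_2$ is positive on a set of positive measure.

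By \eqref{eq_lossfree} we have $(\Im\tilde M_n)V_n\to0$, and hence $(\A-kM_0)V_n\to0$ in $L^2_\loc$. So $(\A-kM_0)U=0$, and Lemma~\ref{lem_comp} applied to $V_n-U$ shows that $V_n\to U$ strongly in $L^2_\loc$. Passing to the limit in \eqref{eq_lossfree}, we get $\sigma_1|E|^2+\sigma_2|H|^2=0$. Thus $E$ or $H$ vanishes on a set $S\subset\Omega^h$ of positive measure.

In $\Omega^h$ the curls and divergences of $E$ and $H$ are bounded pointwise by $C|U|$. Therefore $U$ is locally in $H^1$ there, with $\|\nabla U\|_{B_r}\le Cr^{-1}\|U\|_{B_{2r}}$ on small balls. The gradient of an $H^1$-function vanishes almost everywhere on its zero set, so by the equations both $E$ and $H$ vanish almost everywhere on $S$. Following \cite{FG92}, we center the balls at a density point of $S$. The H\"older and Sobolev inequalities give
\[
\|U\|_{B_r}\le|B_r\setminus S|^{1/3}\|U\|_{L^6(B_r)}\le C\Bigl(\frac{|B_r\setminus S|}{|B_r|}\Bigr)^{1/3}\|U\|_{B_{2r}} .
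\]
The factor on the right tends to zero with $r$, so $U$ vanishes to infinite order at this point. By Proposition~\ref{prop_ucp}, $U=0$ in $\Omega^h$. Then $U$ solves $(\A-k)U=0$ in all of $\R^3_+$. It is real analytic and hence zero, which is a contradiction.

(b) There are squares of side length tending to infinity over which the integral of $\Im\eps$ tends to zero. Translating their centers to the origin, we see that the vacuum $M=I$ belongs to $\HH(M)$. The vacuum has the guided wave $E=e_3e^{\ii kx_1}$, $H=-e_2e^{\ii kx_1}$. So statement (i) of Theorem~\ref{thm_main} fails.
\end{proof}

\begin{remark}
Theorem~\ref{thm_thick}(a) contains the existence theorem of \cite{Kon19}, where, as in the physical model of that paper, the perturbed permittivity has uniformly positive real part. Indeed, in that setting $\Im\eps$ has a positive lower bound on all but finitely many periodic translates of a small ball, which implies \eqref{eq_thick}.
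\end{remark}

\section{Existence theory in case of a locally perturbed periodic layer}\label{Sec6}
Let $M_p$ be a medium which is $2\pi$-periodic in $x_1$ and $x_2$, and let the medium $M$ coincide with $M_p$ outside a bounded set. Both may be anisotropic and discontinuous, and the defect may affect $\eps$ as well as $\mu$. A \emph{guided Bloch wave} is a solution $U\ne0$ of $(\A-kM_p)U=0$ such that $e^{-\ii\alpha\cdot\tx}U$ is periodic for some $\alpha\in\R^2$ and
\[
U(x)=\sum_{\xi\in\alpha+\Z^2,\ |\xi|\ge k}u_\xi\,e^{\ii\xi\cdot\tx+\ii\beta(\xi)(x_3-R)}\qquad\text{for }x_3\ge R .
\]
Such a field satisfies (G1) and (G2).

\begin{theorem}\label{thm_per}
Problem~\ref{prob} for $M$ is uniquely solvable for every source if, and only if, $M_p$ has no guided Bloch wave and Problem~\ref{prob} with $f=0$ has only the trivial solution.
\end{theorem}
\begin{proof}
Translation is continuous in $L^1_\loc$, so $\HH_\infty(M)$ consists of the translates of $M_p$. By statement (iv) of Theorem~\ref{thm_main}, we only have to show that $M_p$ has a guided Bloch wave whenever it has a guided wave.

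If it has a guided wave, then \eqref{eq_star} fails for $M_p$ by Lemma~\ref{lem_limit} and Theorem~\ref{thm_main}. The Bloch-Floquet transform is unitary, commutes with restriction to slabs, and decomposes $(\A-kM_p-\ii\kappa)^{-1}$ into the corresponding quasi-periodic operators on $(-\pi,\pi)^2\times(0,\infty)$. Hence there are $\alpha_n\in[-1/2,1/2]^2$, $\kappa_n\in(0,1]$ and $\alpha_n$-quasi-periodic solutions of $(\A-kM_p-\ii\kappa_n)U_n=F_n$ with the following properties. The field $U_n$ is square integrable over $(-\pi,\pi)^2\times(0,\infty)$ and has norm one on $(-\pi,\pi)^2\times(0,R)$, while $F_n$ vanishes for $x_3>h_1$ and tends to zero in $L^2_\loc$.

The estimates \eqref{eq_energy} and \eqref{eq_flux} hold on the periodic cell, with sums over $\xi\in\alpha_n+\Z^2$ in place of integrals. So $\kappa_n\to0$, and along a subsequence $\alpha_n\to\alpha$ and $U_n\wto U$ in $L^2_\loc$. By Lemma~\ref{lem_comp}, $U$ is a non-zero $\alpha$-quasi-periodic solution of the homogeneous problem. Its Fourier coefficients satisfy \eqref{eq_out}, and by \eqref{eq_flux} they vanish for $|\xi|<k$. Thus $U$ is a guided Bloch wave.
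\end{proof}

\begin{remark}
For periodic media it therefore suffices in Theorem~\ref{thm_main} to exclude guided waves which satisfy (G1) with $\eta=0$. For a general medium the wave constructed in Proposition~\ref{prop_wave} may grow logarithmically in the mean, and we do not know whether this growth can be avoided.
\end{remark}

\end{document}
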